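Claude

*Autonomous unpublished manuscript*

# The Artinian Reduction of Berger's Conjecture by Integration

**Abstract.** Cortiñas, Geller and Weibel used Hochschild homology to show that their Artinian Berger Conjecture implies Berger's Conjecture in characteristic 0. We prove this theorem using the product rule and the termwise integration of polynomials. A variant gives the implication in characteristic $p$ for singularities whose branches have multiplicity less than $p$.

This note gives a short proof of the main theorem of [CGW], which links two conjectures about Kähler differentials over a field $k$ of characteristic 0. The first is *Berger's Conjecture* ([B]): if $R$ is the coordinate ring of a reduced curve over $k$, then $R$ is regular exactly when $\Omega_{R/k}$ has no torsion. For the second, call a finite dimensional commutative $k$-algebra a *principal ideal algebra* if each of its ideals has a single generator.

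**Artinian Berger Conjecture ("ABC"):** Let $A\subseteq B$ be $k$-algebras, with $B$ a principal ideal algebra. If $\Omega_{A/k}\to\Omega_{B/k}$ is injective, then $A$ is a principal ideal algebra too.

The conjecture is also formulated in [CGW] for homomorphisms $A\to B$ of finite dimensional algebras which need not be injective. That version contains the one above, so our proof applies to both.

**Main Theorem 0.1:** (Cortiñas, Geller, Weibel [CGW, 0.1]) *Over a field of characteristic 0, Berger's Conjecture follows from the ABC.*

Here is the idea. Let $I\subseteq R$ be an ideal of finite codimension in the normalization $S$ of $R$. We want injectivity of $\Omega_{R/k}\to\Omega_{S/k}$ to survive when both rings are divided by $I$. It does, provided that the relations $S\,dI$ imposed on the target all come from the relations $R\,dI$ imposed on the source. Integrating in $S/I^2$ shows that

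$$S\,dI=dI+I\,dI.$$

The right side involves only elements of $I$, so it comes from $R\,dI$.

The proof in [CGW] introduces relative and double relative Hochschild homology. It identifies $HH_0(R,S,I)$ with $I\otimes_S\Omega_{S/R}$, determines $HH_2$ of a truncated polynomial ring, and evaluates a connecting map on explicit cycles. The later treatments in [CK, 1.2] and [K, 3.1] quote that argument. None of those steps is needed below. For cases in which the conjectures themselves are known, see [B2], [CGW], [CK] and [HMM].

Both of our ingredients have been used before. Termwise integration is classical in this subject (see [B2, §2.2]), and it is applied to principal ideal algebras for another purpose in [CGW, 2.16]. The inclusion $S\,d(I^2)\subseteq I\,dI$ appears in Krishna's proof of [K, 2.3]. By itself that inclusion compares two different quotients, and a nonzero form on $R/I^2$ may vanish on $R/I$. Our observation is that integration closes the gap between $I^2$ and $I$.

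Section 1 deduces the Main Theorem from the displayed formula. Section 2 proves the formula, and ends with a supplement on characteristic $p$ which the Main Theorem does not use.

*Notation:* Rings are commutative $k$-algebras, and $\Omega_R$ means $\Omega_{R/k}$. We assume $\mathrm{char}(k)=0$ except in 2.2 and 2.3. For an ideal $I$, we write $dI$ for the vector space $\{da\mid a\in I\}$, and $X\,dI$ for the set of finite sums $\sum x_i\,da_i$ with $x_i\in X$ and $a_i\in I$. Curves have pure dimension 1 and may be reducible. The field $k$ need not be algebraically closed.

## §1. Passing to an Artinian Quotient.

In this section we prove the Main Theorem, granting one formula. Let $I$ be an ideal in any algebra $R$. The product rule $d(ra)=r\,da+a\,dr$ and the conormal sequence ([E, 16.3]) give

$$R\,dI=dI+I\Omega_R=\ker(\Omega_R\to\Omega_{R/I}),\tag{1.1}$$

and the map $\Omega_R\to\Omega_{R/I}$ is onto. The following description of this kernel is proved in §2.

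**Theorem 1.2:** *If $I$ is an ideal of $S$ such that $S/I^2$ is a principal ideal algebra, then $S\,dI=dI+I\,dI$ in $\Omega_S$.*

**Corollary 1.3:** *Suppose in addition that $R$ is a subalgebra of $S$ containing $I$. Then $R\,dI\to S\,dI$ is onto, and so is*

$$\ker(\Omega_R\to\Omega_S)\longrightarrow\ker(\Omega_{R/I}\to\Omega_{S/I}).$$

**Proof:** By 1.2, every element of $S\,dI$ has the form $da+\sum b_i\,dc_i$ with $a,b_i,c_i\in I$. The same expression, read in $\Omega_R$, is a preimage in $R\,dI$.

Now let $\omega\in\Omega_R$ represent a class in $\ker(\Omega_{R/I}\to\Omega_{S/I})$. By (1.1), its image in $\Omega_S$ lies in $S\,dI$, so it is also the image of some $\eta\in R\,dI$. Then $\omega-\eta$ represents the same class and vanishes in $\Omega_S$. ∎

**Proof of the Main Theorem 0.1:** Let $R$ be the coordinate ring of a reduced curve, or its local ring at a closed point. If $R$ is regular then it is smooth over $k$, so $\Omega_R$ is projective and has no torsion.

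Conversely, suppose that $\Omega_R$ has no torsion. Let $S$ be the normalization of $R$ in its total ring of fractions $F$. It is a finite product of Dedekind domains, and a finitely generated $R$-module ([E, 13.13]). The injection $\Omega_R\to F\otimes_R\Omega_R=\Omega_F$ factors through $\Omega_S$, so $\Omega_R\to\Omega_S$ is injective.

Fix a maximal ideal $M$ of $R$. Multiplying a common denominator for $S$ by a nonzerodivisor in $M$, we obtain a nonzerodivisor $c$ with $cS\subseteq M$. Put $I=c^2S$, so that $I\subseteq M^2$. A quotient of a Dedekind domain by a nonzero ideal is an Artinian principal ideal ring, and here the residue fields are finite over $k$. Hence $S/I$ and $S/I^2$ are principal ideal algebras.

By 1.3, $\Omega_{R/I}\to\Omega_{S/I}$ is injective. The ABC, applied to $R/I\subseteq S/I$, says that $M/I$ has one generator. So does its quotient $M/M^2$. Therefore the 1-dimensional local ring $R_M$ is regular, for every $M$. ∎

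**Remark 1.4:** The proof of 1.3 works for any map $R\to S$ carrying an ideal of $R$ isomorphically onto $I$, and it recovers the homological statement which it replaces. Indeed, $HH_1(R,I)$ and $HH_1(S,I)$ have images $R\,dI\subseteq\Omega_R$ and $S\,dI\subseteq\Omega_S$. So 1.3 and the long exact sequence of $(S,I)$ show that $HH_2(S/I)$ maps onto the cokernel $HH_0(R,S,I)$ of $HH_1(R,I)\to HH_1(S,I)$. This is the surjectivity asserted in [CGW, 1.2].

## §2. Termwise Integration.

We first recall the shape of a principal ideal algebra. It is a finite product of local ones. In each local factor the residue field $K$ is finite and separable over $k$, so it lifts to a subfield containing $k$ by Hensel's Lemma, and $dK=0$. If $t$ generates the maximal ideal, the factor is then $K[t]/(t^m)$, and $dt$ generates its module of differentials.

**Lemma 2.1:** *Every ideal $J$ of a principal ideal algebra $B$ satisfies $B\,dJ=dJ$.*

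**Proof:** By (1.1) it suffices to show that $J\Omega_B\subseteq dJ$. Ideals and differentials decompose over finite products, so we may take $B=K[t]/(t^m)$ and $J=(t^n)$. Every element of $J\Omega_B$ is a sum of terms

$$\alpha t^j\,dt=d\Bigl(\frac{\alpha t^{j+1}}{j+1}\Bigr),\qquad \alpha\in K,\quad j\ge n,$$

and these lie in $dJ$. ∎

**Proof of Theorem 1.2:** Let $\omega\in S\,dI$. Lemma 2.1, with $B=S/I^2$ and $J=I/I^2$, gives an $a\in I$ such that $\omega-da$ vanishes in $\Omega_{S/I^2}$. By (1.1), $\omega-da$ lies in $S\,d(I^2)$. It is therefore a sum of terms

$$s\,d(xy)=(sx)\,dy+(sy)\,dx,\qquad s\in S,\quad x,y\in I,$$

and these lie in $I\,dI$. Thus $S\,dI\subseteq dI+I\,dI$. The reverse inclusion is clear. ∎

The proof of the Main Theorem is now complete.

Suppose from here on that $k$ is perfect of characteristic $p>0$. In this case the ABC requires $B$ to be *tame*, meaning a product of rings $K[t]/(t^m)$ with $p\nmid m$. If $S/I=\prod K_i[t]/(t^{n_i})$, it is noted in [CGW, 3.8] that the homological argument works when $p>2n_i$ for all $i$. Integration gives a weaker condition, which is independent of the conductor.

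**Porism 2.2:** *Let $(R,M)$ be the local ring of a reduced curve at a closed point, with normalization $S$. Write $MS=\prod P_i^{e_i}$, where the $P_i$ are the maximal ideals of $S$, and suppose that $e_i<p$ for all $i$. If the ABC holds over $k$ and $\Omega_R$ has no torsion, then $R$ is regular.*

**Proof:** The semilocal ring $S$ is a principal ideal ring. Let $t$ generate its Jacobson radical. Since $\Omega_{S/tS}=0$, Nakayama's Lemma gives $\Omega_S=S\,dt$. As in §1, $M^2$ contains an ideal $c^2S$ with Artinian quotient, so we can choose $n\equiv1\pmod p$ with $I=t^nS\subseteq M^2$. Then $S/I$ is tame.

Let $N$ be the image of $R\,dI$ in $\Omega_S$. By (1.1), it contains $dI$ and the $S$-module $I\,dM$. For each $i$, some $x\in M$ is a unit times $t^{e_i}$ in $S_{P_i}$. As $0<e_i<p$, the form $dx$ generates $t^{e_i-1}\Omega_{S_{P_i}}$. Hence

$$t^{n+p-2}\Omega_S\subseteq I\,dM\subseteq N.$$

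For $n\le j<n+p-2$ the integer $j+1$ is prime to $p$, so the formula

$$(j+1)\,st^j\,dt=d(st^{j+1})-t^{j+1}\,ds,\qquad s\in S,$$

shows that $t^j\Omega_S\subseteq dI+t^{j+1}\Omega_S$. Descending induction on $j$ gives $I\Omega_S\subseteq N$. Thus $R\,dI\to S\,dI$ is onto, by (1.1). The second paragraph of the proof of 1.3 now shows that $\Omega_{R/I}$ injects into $\Omega_{S/I}$, and we finish as in the proof of 0.1. ∎

**Example 2.3:** The surjectivity of $R\,dI\to S\,dI$ does require some restriction on $p$. Take $S=k[t]$ and $R=k+t^eS$ with $e>p$, and let $I=t^nS$ for any $n\ge e$. Choose $j$ with $n\le j<n+p$ and $p\mid j+1$. The image of $R\,dI$ lies in $dI+t^{n+e-1}\Omega_S$, and in every form of this space the coefficient of $t^j\,dt$ is zero. So $t^j\,dt\in S\,dI$ is not in the image.

### References

Results in [B2], [CGW], [CK] and [K] are numbered as in the arXiv versions.

[B] R. Berger, *Differentialmoduln eindimensionaler lokaler Ringe*, Math. Z. **81** (1963), 326–354.

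[B2] R. Berger, *Report on the torsion of the differential module of an algebraic curve*, in Algebraic Geometry and its Applications, Springer, 1994; arXiv:alg-geom/9205001.

[CGW] G. Cortiñas, S. Geller and C. Weibel, *The Artinian Berger Conjecture*, Math. Z. **228** (1998), 569–588; arXiv:math/9503210.

[CK] G. Cortiñas and F. Krongold, *Artinian algebras and differential forms*, arXiv:math/0001147.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Math. 150, Springer, 1995.

[HMM] C. Huneke, S. Maitra and V. Mukundan, *Torsion in differentials and Berger's Conjecture*, arXiv:2201.13002.

[K] A. Krishna, *On $K_2$ of 1-dimensional local rings*, arXiv:math/0402190.
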